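\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{On the Approximability of the Cut-Set Bound\\ in Half-Duplex Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cut-set bound of a half-duplex Gaussian relay network, with i.i.d.\ inputs, is the value of a linear program that has one variable for each assignment of transmit and receive modes.
Etkin, Parvaresh, Shomorony and Avestimehr solved it efficiently when every connected component of every cut lies in one of a family of small node groups, a condition that already fails for diamond networks and two-way lines.
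We show that a schedule within a factor $1-\ep$ of the optimum can be found in polynomial time in all networks of bounded treewidth, all planar networks and, more generally, all networks that exclude a fixed minor.
Node degrees and channel gains are arbitrary.
Unless $\mathrm P=\mathrm{NP}$, neither the restriction on the topology nor the loss $\ep$ can be removed.
In general networks the bound is NP-hard to approximate within some constant factor, and in planar networks of treewidth three it is NP-hard to compute within any additive gap that is polynomial in the number of nodes.
\end{abstract}

\section{Introduction}

Relays extend the range of a wireless network, but most radios cannot transmit and receive in the same band at the same time.
A network of such \emph{half-duplex} nodes needs a schedule, which says for what fraction of the time each set of nodes transmits while the others listen.
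The capacity of Gaussian half-duplex networks is unknown.
However, the cut-set bound with independent Gaussian inputs, maximized over schedules, approximates it to within a gap that depends only on the number $n$ of nodes \cite{ADT} and is in fact $O(n)$ \cite{CTKS}.
It is therefore natural to ask when this bound, and a schedule attaining it, can be computed efficiently.

The bound involves exponentially many cuts and exponentially many states.
The cuts can be handled by submodular minimization \cite{PE}.
For the states, Etkin, Parvaresh, Shomorony and Avestimehr \cite{EPSA} introduced \emph{node groupings}.
If every connected component of every cut lies within a group, and consistent schedules for the groups always extend to the whole network, then their main theorem solves the problem in time polynomial in $n2^\kappa$, where $\kappa$ is the size of the largest group.
This covers narrow layered networks.
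It gives nothing when one node has many neighbors, or when links operate in both directions, since a single component may then contain almost all nodes.

Cardone, Tuninetti and Knopp \cite{CTK} later proved that $n-1$ states always suffice, as had been conjectured for diamond networks \cite{BFO}.
They also proposed an iterative procedure for finding these states, each round of which optimizes over all states.
Polynomial-time algorithms have been given for line networks \cite{ECFT}, for diamond networks whose gains satisfy certain conditions (see \cite{JCM}), and for the different 1-2-1 model \cite{ECFC}.
Selecting the best single route is NP-hard \cite{ECFT}, but this does not determine the complexity of scheduling a given network.
Finding $n-1$ optimal states in polynomial time is listed as an open problem in \cite{JCM}.

Our main result replaces the node grouping by a condition on the undirected graph of the network alone.
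If this graph excludes a fixed minor, then for every $\ep>0$ a schedule with $n-1$ states and at least $1-\ep$ times the optimal rate can be found in polynomial time.
When a node grouping is available, we also reduce the dependence on $\kappa$ in \cite{EPSA} to a single factor $2^\kappa$.
We then show that the problem is NP-hard for planar networks of treewidth three, and that it has no approximation scheme for general networks.
This answers the open problem negatively, and rules out a polynomial-time implementation of the procedure in \cite{CTK}, unless $\mathrm P=\mathrm{NP}$.
Under the same assumption, a minor-closed class of topologies admits a polynomial-time approximation scheme if and only if it is not the class of all graphs.

Several tools come from earlier work.
We use the Lov\'asz extension of the cut function, as in \cite{CTK}, and the ellipsoid method \cite{GLS}, which was applied to 1-2-1 networks in \cite{ECFC}.
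We simplify the graph by Baker's shifting technique \cite{Baker}, in the form developed by Dvo\v r\'ak and Sereni \cite{DS}.
The remaining difficulty is that a cut value is a log-determinant, which is not a sum of local terms even on a tree.
We show that, once the modes of a small random set of nodes are fixed, the contribution of each node is essentially determined by a short summary of the other modes.
This step uses a row-reweighting lemma of Cohen et al.\ \cite{Cohen}, and is similar in spirit to the approximation of submodular functions by functions of few variables \cite{FV}.

Section \ref{sec:setting} defines the problem, and Section \ref{sec:example} illustrates the main idea.
In Section \ref{sec:main} we state and prove the main theorem.
Section \ref{sec:apps} treats geometric, diamond and unrestricted networks.
The hardness results are proved in Section \ref{sec:hard}, and Section \ref{sec:conc} concludes.

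\section{Problem Setting}\label{sec:setting}

A network is a directed graph $G=(V,E)$ on $n$ nodes, with a source $S$, a destination $D$, and a nonzero rational gain $h_{uv}$ on each link $(u,v)$.
Inputs and noises have unit variance.
Treewidth, planarity and minors refer to the underlying undirected graph.
We write $L\ge n$ for the bit length of the input, $h_{\max}$ for the largest $|h_{uv}|$, and
\[
\ell=2+\ln(1+h_{\max}^2)=O(L).
\]
For disjoint $A,B\subseteq V$, let $H_{B,A}$ be the matrix of gains from $A$ to $B$, and let
\[
f(A,B)=\tfrac12\ln\det\big(I+H_{B,A}H_{B,A}\tr\big).
\]
A \emph{state} is a set $T\subseteq V$ of transmitting nodes, and a \emph{schedule} is a probability distribution $q$ on states.
A \emph{cut} is a set $\Omega$ with $S\in\Omega$ and $D\notin\Omega$.
A link \emph{crosses} $\Omega$ if it goes from $\Omega$ to $\Omega^c$.
The value of $\Omega$ in state $T$ is
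\[
g(\Omega,T)=f\big(\Omega\cap T,\;V\setminus(\Omega\cup T)\big).
\]
Given a budget $b\in[0,n]$ for the total duty cycle, we consider the following program.

\medskip
\noindent{\bf Problem 1:}
\begin{align*}
\underset{q}{\text{maximize}}\quad & R(q)=\min_\Omega\sum_T q(T)\,g(\Omega,T)\\
\text{subject to}\quad & T_{\rm tot}(q)=\sum_T q(T)\,|T|\le b .
\end{align*}
We denote its value by $C(b)$.
The half-duplex cut-set bound is $C=C(n)$, and the concave function $C(b)$ is the trade-off between rate and duty cycle that is optimized in \cite{EPSA}.

The \emph{node groupings} of \cite{EPSA} are lists of at most $n$ sets covering $V$, with two properties.
\begin{itemize}
\item[P1.] For every cut, each connected component of the graph of crossing links lies in one group.
\item[P2.] Any distributions on the modes of the groups that agree on pairwise intersections are the marginals of some schedule.
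\end{itemize}

Our algorithms take a precision $\delta>0$.
Logarithms are evaluated to within $\delta/\poly(L)$.
The resulting errors are additive, and we absorb them in $\delta$ without further mention.
We will use the following standard facts.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(i)] If $v\notin A\cup B$, $H=H_{B,A}$ and $h=H_{B,\{v\}}$, then $\Delta=f(A\cup\{v\},B)-f(A,B)$ satisfies
\begin{equation}\label{eq:var}
e^{2\Delta}=1+h\tr(I+HH\tr)^{-1}h=\min_z\big(1+|z|^2+|h-Hz|^2\big).
\end{equation}
The gain from adding a transmitter is thus nonnegative, nonincreasing in $A$ and nondecreasing in $B$. The same holds for adding a receiver, with $A$ and $B$ exchanged.
\item[(ii)] $g(\Omega,T)$ is submodular in $\Omega$ and submodular in $T$.
\item[(iii)] If a random set $Z$ contains each node with probability at most $p$, then $\E f(A\setminus Z,B\setminus Z)\ge(1-2p)f(A,B)$.
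\item[(iv)] If $T$ is uniformly random, then $\E g(\Omega,T)\ge f(\Omega,\Omega^c)/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Equation \eqref{eq:var} follows from the rank-one determinant formula and least squares.
Enlarging $A$ adds variables to the minimization, and enlarging $B$ adds squares.
Receivers are handled by transposition.
By (i), the change in $g$ caused by moving a node into $\Omega$ is nonincreasing in $\Omega$.
Since $g$ is symmetric in its arguments, (ii) follows.

Now write $f(A,B)=\sum_{u\in A}c_u=\sum_{v\in B}r_v$, by adding either the transmitters or the receivers one at a time.
By (i), $f(A\setminus Z,B)\ge f(A,B)-\sum_{u\in A\cap Z}c_u$.
Removing $B\cap Z$ afterwards costs no more than it would with all of $A$ present, hence at most $\sum_{v\in B\cap Z}r_v$.
This gives (iii).
The first of these inequalities also shows that a random half of the transmitters retains at least half of the value on average.
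Applying this independently to both sides gives (iv).
\end{proof}

\section{A Simple Example}\label{sec:example}

In a diamond network, $S$ has a link to each of $N=n-2$ relays, and each relay has a link to $D$.
The cut $\{S\}$ has a component with $N+1$ nodes, so P1 forces $\kappa\ge n-1$, although the treewidth is at most two.
A line with links in both directions also has $\kappa\ge n-1$, as one sees from a cut that contains every second node.

Let $a_1\ge\dots\ge a_N$ be the squared gains from $S$ in the diamond.
When $S$ transmits, the cut $\{S\}$ has value
\[
\tfrac12\ln\Big(1+\sum_{i\text{ listening}}a_i\Big),
\]
which depends on every relay.
Suppose that each relay is forced to listen with a small probability $p$.
By Lemma \ref{lem:basic}(iii), this costs little.
Suppose also that we record the modes of only the first few relays, and count all the others as listening.
If the $a_i$ decay quickly, one of the first few relays is probably forced, and it dominates the tail.
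If they decay slowly, the forced relays probably collect a fraction about $p$ of the tail.
In either case the cut value is overestimated by only $O(\ln(1/p))$, \emph{whatever the unforced relays do}.
At high SNR this error is negligible.
At moderate SNR we can afford to record the sum itself approximately, and at low SNR the logarithm is nearly linear.
The next section carries out this plan for networks with many interacting nodes of high degree.

\section{Finding Half-Duplex Schedules in Sparse Relay Networks}\label{sec:main}

\subsection{The Main Result}

\begin{thm}\label{thm:main}
Let $\ep,\delta\in(0,1)$ and $b\in[0,n]$.
\begin{enumerate}
\item[(a)] Fix a graph $K$. For every network without a $K$-minor, a deterministic algorithm finds a schedule $q$ with at most $n$ states such that
\[
R(q)\ge(1-\ep)C(b)-\delta,\qquad T_{\rm tot}(q)\le b+\ep n ,
\]
in time $\ell^{\,c}\,\poly(L,\log(1/\delta))$.
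Here $c$ depends only on $K$ and $\ep$, and the polynomial depends only on $K$.
For networks of treewidth at most $w$, the same holds with $c=c(w,\ep)$ and a polynomial that does not depend on $w$.
Without the duty constraint, one obtains $R(q)\ge(1-\ep)C$ with at most $n-1$ states, in time $\ell^{\,c}\,\poly(L)$.
\item[(b)] Given a node grouping that satisfies P1 and P2 and has groups of size at most $\kappa$, a schedule with at most $n$ states, $R(q)\ge C(b)-\delta$ and $T_{\rm tot}(q)\le b+\delta$ can be found in time $2^\kappa\,\poly(L,\log(1/\delta))$.
\end{enumerate}
\end{thm}

\begin{rmk}
Since $\ell=O(L)$, part (a) is a polynomial-time approximation scheme for all gains.
If the largest SNR, measured in decibels, is $n^{o(1)}$, then the exponent of the running time does not depend on $\ep$.
\end{rmk}

In Section \ref{sec:reduction} we reduce Problem 1 to the search for a single good state, and deduce (b).
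Section \ref{sec:shallow} performs this search in networks with a shallow hierarchical structure.
Section \ref{sec:deletion} produces such a structure, and Section \ref{sec:proof} completes the proof of (a).

\subsection{Reduction to Finding One State}\label{sec:reduction}

For $x\in[0,1]^V$ with $x_S=1$ and $x_D=0$, let $\Omega_\theta=\{v:x_v>\theta\}$ for $0\le\theta<1$, and define
\[
\Phi_x(T)=\int_0^1 g(\Omega_\theta,T)\,d\theta,\qquad
F_x=\int_0^1 f(\Omega_\theta,\Omega_\theta^c)\,d\theta .
\]
Averaging over an optimal schedule, and over the uniform schedule, shows that for all $y\ge0$
\begin{equation}\label{eq:avg}
\max_T\big(\Phi_x(T)-y|T|\big)\ge C(b)-yb,\qquad \max_T\Phi_x(T)\ge F_x/4 .
\end{equation}

\begin{lem}\label{lem:outer}
Let $R^*\ge0$ and $b'\in[0,2n]$. Suppose that a routine returns, for every $x$ and $y\ge0$, a distribution $\pi$ on at most two states with
\[
\E_\pi\big[\Phi_x(T)-y|T|\big]\ge R^*-yb'.
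\]
Then $\poly(L,\log(1/\delta))$ calls and additional time suffice to find a schedule with at most $n$ states, $R(q)\ge R^*-\delta$ and $T_{\rm tot}(q)\le b'+\delta$.
The value $R^*$ need not be known.
Without the duty constraint, only calls with $y=0$ are needed, and $n-1$ states suffice.
\end{lem}

\begin{proof}
Let $g_{\max}=\poly(L)$ be an upper bound on $g$, and put $Y=(g_{\max}+1)/\delta$.
We run the central-cut ellipsoid method \cite{GLS} in the box $\mathcal B=[0,1]^{n-2}\times[0,Y]$.
At a query point $(x,y)\in\mathcal B$, order the relays $v_1,v_2,\dots$ by decreasing $x$, and let $\Omega^j=\{S,v_1,\dots,v_j\}$.
For each state $T$ returned by the routine, form the affine function
\[
\varphi_T(x',y')=g(\Omega^0,T)+\sum_j x'_{v_j}\big[g(\Omega^j,T)-g(\Omega^{j-1},T)\big]+y'(b'-|T|).
\]
Then $\varphi_T(x,0)=\Phi_x(T)$, and submodularity gives $\varphi_T(\mathbf 1_\Omega,0)\le g(\Omega,T)$ for every cut $\Omega$.
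The function $\varphi=\E_\pi\varphi_T$ satisfies $\varphi(x,y)\ge R^*$.
We keep the halfspace on which $\varphi\le\varphi(x,y)$, or stop if $\varphi$ is constant.

After polynomially many steps, the maximum of the functions $\varphi$ obtained so far is at least $R^*-\delta$ throughout $\mathcal B$.
Otherwise $\mathcal B$ would contain a cube of side $\delta/\poly(L)$ on which all of them are below $R^*$.
This cube would never have been cut, contradicting the decrease in volume.

By the minimax theorem, some convex combination of the functions $\varphi_T$ is at least $R^*-\delta$ on $\mathcal B$.
The best combination is found by a linear program of polynomial size.
Fix its $n-1$ linear coefficients and maximize its constant term.
A basic solution has at most $n$ nonzero weights, and these define $q$.
Evaluating at $(\mathbf 1_\Omega,0)$ gives $R(q)\ge R^*-\delta$.
Evaluating at $(0,Y)$ gives $g_{\max}+Y(b'-T_{\rm tot}(q))\ge-\delta$, which implies the duty bound.
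For the last claim, omit the coordinate $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By Vorob'ev's theorem \cite{Vor}, P2 means that the groups can be arranged in a tree in which the groups containing any given node form a subtree.
Such a tree can be found in polynomial time.
There are fewer than $n$ distinct cuts $\Omega_\theta$, and $f$ is additive over connected components.
By P1, $\Phi_x(T)-y|T|$ is therefore a sum of $O(n^2)$ terms, each depending on the modes in one group.
Dynamic programming on the tree maximizes it with $2^\kappa\poly(n)$ evaluations.
Now apply \eqref{eq:avg} and Lemma \ref{lem:outer}.
\end{proof}

\subsection{Networks with a Shallow Elimination Forest}\label{sec:shallow}

An \emph{elimination forest} of a graph is a rooted forest on its nodes such that every edge joins a node to one of its ancestors.
Its \emph{depth} is the largest number of nodes on a path from a root.
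We write $\cD_v$ for the set consisting of $v$ and its descendants.

We first make the argument of Section \ref{sec:example} precise.
The reweighting in the proof is that of \cite{Cohen}.

\begin{lem}\label{lem:lev}
Given rational $a_1,\dots,a_m\in\R^k$ and $\tau\in(0,1)$, one can find in polynomial time a set $J$ of at most $2k/\tau$ indices with the following property.
Let $X$ contain each index with probability $p$, pairwise independently.
With probability at least $1-4\tau k/p$, every index set $A\supseteq X$ satisfies
\[
I+\sum_{i\in A}a_ia_i\tr\;\preceq\; I+\sum_{i\in A\cap J}a_ia_i\tr+\sum_{i\notin J}a_ia_i\tr\;\preceq\;\Big(1+\frac2p\Big)\Big(I+\sum_{i\in A}a_ia_i\tr\Big).
\]
\end{lem}

\begin{proof}
Start with weights $\pi_i=1$.
Put $M=I+\sum_i\pi_ia_ia_i\tr$ and $t_i=\pi_ia_i\tr M^{-1}a_i$.
While some $t_i$ exceeds $\tau$, halve $\pi_i$.
Since $t_i\le\pi_i|a_i|^2$, this stops after polynomially many steps.
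Let $J=\{i:\pi_i<1\}$.
As $M$ only decreases, every $i\in J$ ends with $t_i>\tau/2$.
Also $\sum_it_i\le k$, so $|J|\le2k/\tau$.

The matrix $\Xi=\sum_i(\mathbf 1_{i\in X}-p)\,\pi_iM^{-1/2}a_ia_i\tr M^{-1/2}$ satisfies $\E\|\Xi\|_F^2\le p\sum_it_i^2\le p\tau k$.
Hence $\|\Xi\|\le p/2$ with the stated probability.
In that event $I+\sum_{i\in A}a_ia_i\tr\succeq\frac p2M\succeq\frac p2\sum_{i\notin J}a_ia_i\tr$, which gives the second inequality.
The first is immediate.
\end{proof}

Let $1/\eta\ge8$ be an integer.
A \emph{random pattern} $\xi$ forces each node to transmit with probability $p$, forces it to receive with probability $p$, and otherwise leaves it free.
We require $\eta\le p\le2\eta$ and pairwise independence across nodes.
Such patterns can be drawn from a list of $O((n+1/\eta)^2)$ possibilities: choose a prime $r\ge\max(n,1/\eta)$, apply a random affine map modulo $r$ to the node indices, and reserve $\lceil\eta r\rceil$ residues for each forced mode.
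We write $T\sim\xi$ if $T$ obeys $\xi$.

The next lemma is the core of the proof.
It does not use the presence of $S$ or $D$, so it applies to any subnetwork.

\begin{lem}\label{lem:core}
Given an elimination forest of depth $d$ and a vector $x$, there is a function $\tilde\Phi$ on states such that
\begin{equation}\label{eq:core}
\E_\xi\max_{T\sim\xi}\big|\tilde\Phi(T)-\Phi_x(T)\big|=O(\eta d^2)F_x ,
\end{equation}
with an absolute implied constant.
For any $\xi$ and $y$, the function $\tilde\Phi(T)-y|T|$ can be maximized over $T\sim\xi$ in time $\ell^{\,c(d,\eta)}$ times a fixed polynomial in the size of the data.
\end{lem}

\begin{proof}
\emph{Step 1: the contribution of one node.}
Given $\theta$ and $T$, call a node \emph{active} if it is in $\Omega_\theta$ and transmits, or is outside $\Omega_\theta$ and receives.
Let $\Delta_v(\theta,T)$ be the increase in $f$ when $v$ is added to its active descendants, and put $\Delta_v=0$ if $v$ is not active.
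No link joins disjoint subtrees, so $g(\Omega_\theta,T)=\sum_v\Delta_v(\theta,T)$.

Let $s_v(\theta)^2$ be the sum of the squared gains of the links between $v$ and its descendants that cross $\Omega_\theta$.
Define
\[
\omega_v(\theta)=\tfrac12\ln\big(1+s_v(\theta)^2\big),\qquad W_v(\theta)=\sum_{u\in\cD_v}\omega_u(\theta).
\]
These quantities do not depend on $T$.
We have $0\le\Delta_v\le\omega_v\le W_v$ and
\begin{equation}\label{eq:mass}
1+\sum_{u\in\cD_v}s_u^2\le e^{2W_v}.
\end{equation}
Nodes of equal depth have disjoint subtrees with no links between them, so their values $\omega_u$ sum to at most $f(\Omega_\theta,\Omega_\theta^c)$.
There are $d$ depths, and each node lies in at most $d$ sets $\cD_v$.
Therefore
\begin{equation}\label{eq:budget}
\sum_v\int_0^1W_v(\theta)\,d\theta\le d^2F_x .
\end{equation}
It thus suffices to estimate each $\int\Delta_v$ with error $O(\eta)\int W_v$.

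\emph{Step 2: low SNR.}
Where $s_v(\theta)^2<\eta$, we use a linear estimate.
If $v$ is active, let $h$ hold the gains of the crossing links between $v$ and its active descendants, and let $H$ hold those among the active descendants.
By \eqref{eq:var}, $\Delta_v=\frac12\ln(1+t)$ with $|h|^2/(1+\|H\|^2)\le t\le|h|^2<\eta$.
Using \eqref{eq:mass},
\[
|h|^2-t\le\eta\ln(1+\|H\|^2)\le2\eta W_v,\qquad t-\ln(1+t)\le\tfrac12\eta s_v^2\le2\eta W_v .
\]
So $\frac12|h|^2$ estimates $\Delta_v$ to within $2\eta W_v$.
The integral of this estimate over such $\theta$ is a sum of \emph{pair terms}, each depending on the modes of $v$ and of one descendant.

\emph{Step 3: few thresholds.}
As $\theta$ grows, $\Omega_\theta$ shrinks.
By Lemma \ref{lem:basic}(i), both $\Delta_v(\cdot,T)$ and $\omega_v$ are nondecreasing on $[0,x_v)$ and nonincreasing on $[x_v,1)$.
Put $\omega_*=\frac12\ln(1+\eta)\ge\eta/4$.
In each of these two intervals, the part not treated in Step 2 splits into subintervals, called \emph{bands}, on which $2^j\omega_*\le\omega_v<2^{j+1}\omega_*$ for $j=0,1,\dots$.
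Divide each band into $1/\eta$ equal \emph{cells}.
In each cell choose a point that minimizes $W_v$, and replace $\Delta_v$ on the cell by its value at that point.
By monotonicity, this changes the integral over a band $I$ by at most $\eta|I|2^{j+1}\omega_*\le2\eta\int_I\omega_v$.

It remains to estimate $\Delta_v$ at each chosen point $\theta$ with error $O(\eta)W$, where $W=W_v(\theta)\ge\eta/4$.
We assume $v\in\Omega_\theta$, the other case following by transposition.
We also assume that $v$ is active, since otherwise the estimate is $0$.

\emph{Step 4: reduction to bounded dimension.}
Put $\alpha=\eta^3/(8d^2)$ and $k=1+1/\alpha$.
Let $U$ consist of $v$ and all $u\in\cD_v$ with $\omega_u>\alpha W$, so that $|U|\le k$.
Consider the matrix of crossing links with both ends in $\cD_v\setminus U$, and split it according to the depth of the upper end of each link.
Each of the at most $d$ parts is a direct sum of stars, each of norm at most $(e^{2\alpha W}-1)^{1/2}$.
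So this matrix and its submatrices have norm at most $\gamma=d(e^{2\alpha W}-1)^{1/2}$.

Set these gains to zero.
For every $z$, the length of the vector $(1,z,h-Hz)$ in \eqref{eq:var} changes by a factor of at most $1+\gamma$.
Hence $\Delta_v$ changes by at most
\[
\ln(1+\gamma)\le\alpha W+d\sqrt{2\alpha W}\le2\eta W .
\]
Let $U^+=U\cap\Omega_\theta$ and $U^-=U\setminus\Omega_\theta$, and let $N=H_{U^-,U^+}$.
For $u\in\cD_v\setminus U$, let $a_u$ be the vector of gains from $U^+$ to $u$ if $u\notin\Omega_\theta$, and the vector of gains from $u$ to $U^-$ if $u\in\Omega_\theta$.
Define
\[
P=I+\sum_{u\notin\Omega_\theta\text{ active}}a_ua_u\tr,\qquad Q=I+\sum_{u\in\Omega_\theta\text{ active}}a_ua_u\tr .
\]
Minimizing in \eqref{eq:var} over the coordinates outside $U$ shows that the modified value $\Delta_v'$ satisfies
\begin{equation}\label{eq:PQ}
e^{2\Delta_v'}=\min_\zeta\Big[\zeta\tr P\zeta+(N\zeta)_B\tr\,(Q_{B,B})^{-1}(N\zeta)_B\Big].
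\end{equation}
Here $B$ is the active part of $U^-$, and $\zeta\in\R^{U^+}$ has $\zeta_v=1$ and vanishes on inactive nodes.
If $P$ and $Q$ are replaced by matrices that are within a factor $\rho$ of them in the semidefinite order, then $\Delta_v'$ changes by at most $\frac12\ln\rho$.
Our estimate is obtained from \eqref{eq:PQ} by such a replacement, and is then clipped to $[0,\omega_v]$.
The replacement depends on how $W$ compares with $\Lambda=\eta^{-1}\ln(1+2/\eta)$.

\emph{Step 5: high SNR.}
Suppose $W\ge\Lambda$.
Apply Lemma \ref{lem:lev} with $\tau=\eta^2/(8k)$ to each of the two sums, taking for $X$ the nodes that $\xi$ forces to be active.
Replace $P$ and $Q$ by the middle expression in that lemma.
With probability at least $1-\eta$, we have $\rho\le1+2/\eta$ for all $T\sim\xi$ simultaneously, and the error is at most $\eta W$.
Otherwise, clipping bounds the whole error at this point by $W$.
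The estimate depends only on the modes of $U$ and of at most $4k/\tau$ further nodes.

\emph{Step 6: moderate SNR.}
Suppose $W<\Lambda$.
We fix once and for all a binary \emph{merge tree} for each tree of the forest.
It builds each $\cD_u$ from $\{u\}$ and the sets $\cD_{u'}$ of the children of $u$ by balanced pairwise unions.
Its height is at most $h_0=d\lceil\log_2n\rceil$.

Compute the sums in $P$ and $Q$ from the bottom of this tree upwards.
At each set $Y\subseteq\cD_v$, round every entry of the partial sum toward zero, to a multiple of $\sigma\sum_{u\in Y\setminus U}|a_u|^2$, where $\sigma=\eta^2e^{-2\Lambda}/(k(h_0+1))$.
Each rounded entry takes at most $2/\sigma+1$ values.
Sets at the same level are disjoint, so by \eqref{eq:mass} the total error is at most $\eta^2/k$ in each entry, and at most $\eta^2$ in norm.
Since $P,Q\succeq I$, we may take $\rho=(1-\eta^2)^{-1}$.
The error in $\Delta_v'$ is at most $\eta^2\le4\eta W$.

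Let $\tilde\Phi$ be the sum of all pair terms and all \emph{cell terms}, a cell term being the length of the cell times the estimate at its chosen point.
Because that point minimizes $W_v$ on the cell, Steps 2--6 and \eqref{eq:budget} give \eqref{eq:core}.

\emph{Step 7: dynamic programming.}
Call $v$ an \emph{owner} of a set $Y$ of the merge tree if $Y\subseteq\cD_v$.
A set has at most $d$ owners.
The \emph{summary} of $Y$ for $v$ lists the modes of those nodes of $Y$ that occur in a set $U$ or $J$ of some cell of $v$, together with the rounded partial sums over $Y$ from Step 6.
It is determined by the summaries of the two halves of $Y$.
The summary of $\cD_v$ determines all cell terms of $v$.

Since $\omega_v\le\ell+\ln n$, node $v$ has $O(\log((\ell+\ln n)/\eta))$ bands, and each contributes $O_{d,\eta}(1)$ modes to the summary.
Step 6 applies only when $\omega_v<\Lambda$, hence to $O_\eta(1)$ cells, each with at most $2k^2$ entries taking $O_{d,\eta}(\log n)$ values.
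A summary therefore takes at most $(\ell+\ln n)^{c'}$ values, where $c'=c'(d,\eta)$.

For each $Y$ we form a table indexed by the modes of its owners and by its summaries for them.
An entry stores the maximum, over modes in $Y$ that agree with the index and with $\xi$, of the sum of three quantities: the cell terms of the nodes $u$ with $\cD_u\subseteq Y$, the pair terms whose lower node is in $Y$, and $-y|T\cap Y|$.
Each table is computed from the tables of the two halves of $Y$, by trying all pairs of entries that agree on the modes of the common owners.
The number of pairs is at most $4^d(\ell+\ln n)^{2dc'}$.
As $\ell\ge2$, this is at most $\ell^{\,c}n$ for a suitable $c=c(d,\eta)$.
\end{proof}

\subsection{Finding Shallow Subnetworks}\label{sec:deletion}

A \emph{$(\beta,d)$-deletion family} is a list of node sets $Z_i$ such that each node lies in at most a fraction $\beta$ of them, together with an elimination forest of depth at most $d$ for each $G-Z_i$.
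Such families exist for graphs of bounded treewidth \cite{DS}.
We include a short version of the layering argument, because we need an algorithm.

\begin{lem}\label{lem:tw}
Let $G'$ be a chordal graph with no clique of more than $w+1$ nodes, and let $a\ge2$.
In polynomial time one can find sets $Z_0,\dots,Z_{a-1}$, with each node in at most $w$ of them, and elimination forests of the graphs $G'-Z_i$ of depth at most $a^w$ whose trees span connected subgraphs.
\end{lem}

\begin{proof}
We use induction on $w$, the case $w=0$ being trivial.
Assume that $G'$ is connected, and let $L_0,L_1,\dots$ be the layers of a breadth-first search.
The neighbors in $L_{j-1}$ of a connected subset of $L_j$ form a clique.
Indeed, two nonadjacent such neighbors would be joined by one path through that subset and another through earlier layers, giving an induced cycle of length at least four.

Every clique in $L_j$, $j\ge1$, has a common neighbor in $L_{j-1}$.
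To see this, take $u\in L_{j-1}$ with the most neighbors in the clique.
If $u$ misses a member $v$, take a neighbor $u'\in L_{j-1}$ of $v$.
By maximality, some member $v'$ is adjacent to $u$ but not to $u'$, and then $u,u',v,v'$ induce a four-cycle.
Thus the cliques in each layer have at most $w$ nodes.

Apply the induction hypothesis to each layer.
Let $Z_i$ be the union of the $i$th sets so obtained and of all layers $L_j$ with $j\equiv i\pmod a$.
For each tree in the forest of a surviving layer $L_j$, its surviving neighbors in $L_{j-1}$ form a clique, and so lie on one path from a root.
If there are any, attach the tree below the deepest of them.
The result is an elimination forest in which a path from a root meets fewer than $a$ layers.
\end{proof}

If $G$ has treewidth at most $w$, Bodlaender's algorithm \cite{Bod} yields such a chordal supergraph in time $O_w(1)\poly(n)$.
Taking $a\ge w/\beta$ gives a $(\beta,a^w)$-deletion family.

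For graphs without a $K$-minor, we use the following theorem of DeVos et al.\ \cite{DeVos}, in the algorithmic form of \cite{DHK}.
For every $j\ge1$, the nodes can be partitioned in polynomial time into $j+1$ sets, such that deleting any one of them leaves a graph of treewidth at most $c_Kj$.
Take $j+1\ge2/\beta$, and apply the previous paragraph with $\beta/2$ to each of the $j+1$ remaining graphs.
This gives a $(\beta,d)$-deletion family in which $d$ and the number of sets depend only on $K$ and $\beta$.

\subsection{Proof of Theorem \ref{thm:main}(a)}\label{sec:proof}

Take a $(\beta,d)$-deletion family, with $\beta$ to be chosen, and let $1/\eta=\lceil8d^2/\beta\rceil$.
Given $(x,y)$, run Lemma \ref{lem:core} on every $G-Z_i$ with every pattern $\xi$, letting the nodes of $Z_i$ receive.
Return the output with the largest true value of $\Phi_x(T)-y|T|$.

To analyze this routine, let $T^*$ be an optimal state, and choose $i$ and $\xi$ independently at random.
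Let $T'$ be obtained from $T^*$ by imposing $\xi$ and removing $Z_i$.
Each node is deleted or forced with probability at most $\beta+4\eta\le2\beta$.
By monotonicity and Lemma \ref{lem:basic}(iii), the expected value of $T'$ in $G-Z_i$ is at least $\Phi_x(T^*)-4\beta F_x$.
Also $\E|T'|\le|T^*|+\beta n$.
The output for $(i,\xi)$ is worse than $T'$ by at most twice the maximum error in \eqref{eq:core}, and restoring $Z_i$ cannot lower its value.
The returned state $T$ therefore satisfies
\begin{equation}\label{eq:price}
\Phi_x(T)-y|T|\ge\Phi_x(T^*)-y|T^*|-\beta'(F_x+yn),
\end{equation}
where $\beta'$ is an absolute constant times $\beta$.
Choose $\beta$ so that $\beta'=\ep/10$.

Let $T_0$ be the state returned for $(x,0)$.
By \eqref{eq:avg} and \eqref{eq:price}, $\Phi_x(T_0)\ge F_x/8$.
Let $\pi$ give weight $8\beta'$ to $T_0$ and the remaining weight to $T$.
Then
\begin{align*}
\E_\pi\big[\Phi_x-y|\cdot|\big]&\ge(1-8\beta')\big(C(b)-yb-\beta'F_x-\beta'yn\big)+\beta'F_x-8\beta'yn\\
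&\ge(1-8\beta')C(b)-y(b+9\beta'n).
\end{align*}
Lemma \ref{lem:outer}, with precision $\min(\delta,\ep/10)$, now gives the required schedule.

It remains to remove $\delta$ when there is no duty constraint.
If there is no path from $S$ to $D$, then $C=0$.
Otherwise, alternating the modes along such a path shows that $C\ge\frac14\ln(1+h_{\min}^2)\ge2^{-O(L)}$, where $h_{\min}$ is the smallest gain in absolute value.
Taking $\delta$ to be $\ep/5$ times this lower bound gives $R(q)\ge(1-\ep)C$.
\hfill$\square$

\section{Applications of the Main Results}\label{sec:apps}

\subsection{Geometric Networks}

The proof of Theorem \ref{thm:main}(a) uses the topology only through deletion families.
Suppose that the nodes have given positions in $\R^3$, that links have length at most one, and that each unit cube contains at most $\rho$ nodes.
For $0\le i<a$, let $Z_i$ contain the nodes with a coordinate whose integer part is congruent to $i$ modulo $a$.
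Each node lies in at most three of these sets, and each component of $G-Z_i$ has at most $\rho a^3$ nodes.
This is a $(3/a,\rho a^3)$-deletion family.
Theorem \ref{thm:main}(a) thus holds for these networks with $c=c(\rho,\ep)$, even though they need not exclude any minor.

\subsection{Diamond Networks}

For diamond networks the error can be made additive, with no condition on the gains.

\begin{prop}
For a diamond network, a schedule with at most $n-1$ states and $R(q)\ge C-\delta$ can be found in time $\poly(L,1/\delta)$.
\end{prop}

\begin{proof}
We may let $S$ transmit and $D$ receive.
Number the $N$ relays by decreasing $x$, and let $a_j$ and $b_j$ be the squared gains into and out of relay $j$.
Then $\Phi_x(T)=\frac12\sum_{j=0}^N\lambda_j\ln(A_jB_j)$ for a probability vector $\lambda$, where
\[
A_j=1+\sum_{i>j,\ i\notin T}a_i,\qquad B_j=1+\sum_{i\le j,\ i\in T}b_i .
\]
Form a graph on triples $(j,A,B)$, where $A$ and $B$ are powers of $1+\delta/n$ in $[1,1+nh_{\max}^2]$.
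Give such a triple the reward $\frac12\lambda_j\ln(AB)$.
Join $(j-1,A,B)$ to $(j,A',B')$ by a transmit arc if $A\le A'$ and $B'\le B+b_j$, and by a receive arc if $A\le A'+a_j$ and $B'\le B$.

A path from a triple $(0,A,1)$ to a triple $(N,1,B)$ defines a state whose value is at least the reward of the path.
Conversely, given a state, round down successively in the recursions for $A_j$ and $B_j$.
This gives a path and loses a factor of at most $e^\delta$ in each of them.
So a longest path maximizes $\Phi_x$ to within $\delta$.
Apply Lemma \ref{lem:outer} and rescale $\delta$.
\end{proof}

\subsection{Arbitrary Networks}

By Lemma \ref{lem:basic}(ii), $\Phi_x$ is a nonnegative submodular function of $T$.
Such a function can be maximized to within a factor $1/2$ in deterministic polynomial time \cite{BF}.\footnote{Rounded values can be made exactly submodular and nonnegative by adding a tiny multiple of $1+|T|(n-|T|)$.}
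Lemma \ref{lem:outer} therefore gives, for every network, a schedule with at most $n-1$ states and $R(q)\ge C/2-\delta$ in time $\poly(L,\log(1/\delta))$.

\section{Hardness Results}\label{sec:hard}

We now show that Theorem \ref{thm:main}(a) needs both its restriction on the topology and its loss $\ep$.

\begin{thm}\label{thm:hard}
There are constants $\ep_0,c_0>0$ such that, for every fixed $c$, the following tasks are NP-hard.
\begin{enumerate}
\item[(a)] Computing $C$ to within $\ep_0C+n^c$, for acyclic networks in which every relay has at most four neighbors.
\item[(b)] Computing $C$ to within $n^{-c_0}C+n^c$, for acyclic planar networks of treewidth at most three.
\end{enumerate}
\end{thm}

\begin{rmk}
Since the capacity differs from $C$ by $O(n)$, the theorem also holds for the capacity itself.
The rate of a schedule with polynomially many states can be evaluated efficiently \cite{PE}, so finding such a schedule with the stated accuracy is NP-hard as well.
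\end{rmk}

Both parts follow from one construction, in which variables are represented by lines of relays.
As in \cite{CTKS}, we describe cut values at high SNR by matchings.

\subsection{Construction of the Network}

There are constants $\Delta_0$ and $\ep_1>0$ for which the following problem is NP-hard \cite{Pet,BOT}.
Given a graph $\Gamma$ of maximum degree at most $\Delta_0$ without isolated vertices, decide whether $\Gamma$ is 3-colorable or every 3-coloring leaves at least a fraction $\ep_1$ of its edges monochromatic.

Introduce Boolean variables $x_{v,1},x_{v,2},x_{v,3},z_v$ for each vertex and $y_e$ for each edge.
A \emph{clause} is a set of variables, and it is satisfied if they are not all equal.
We use the clauses
\[
\{x_{v,1},x_{v,2},x_{v,3}\},\qquad \{z_v,y_e\}\ \ (v\in e),\qquad \{x_{u,j},x_{v,j},y_e\}\ \ (e=uv,\ j=1,2,3).
\]
Let $\nu$ be the number of variables and $m$ the number of clauses, so that $\nu=O(m)$.
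Each variable lies in at most $b_0=\Delta_0+5$ clauses.

Suppose that $\Gamma$ is 3-colorable.
Permute the colors at random, set $z_v=0$ and $y_e=1$, and let $x_{v,j}$ indicate that $v$ has color $j$.
Then complement all variables with probability $1/2$.
On each clause, the resulting pattern is uniform over the nonconstant patterns.
Hence, for a clause of size $k\in\{2,3\}$,
\begin{equation}\label{eq:balanced}
\text{any $j$ of its variables include a prescribed value with probability at least $j/k$.}
\end{equation}

Conversely, given an assignment, color each $v$ by some $j$ with $x_{v,j}\ne z_v$, if there is one, and arbitrarily otherwise.
If an edge is monochromatic, then a clause of that edge or of one of its ends is violated.
So in the negative case every assignment violates at least $m_0=\ep_1|E(\Gamma)|/\Delta_0=\Omega(m)$ clauses.

We divide the clauses into \emph{teams}.
For (a), each clause is a team by itself.
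For (b), all clauses form one team.
Give each clause a position $P\in\{3,6,\dots,M-3\}$, so that clauses that share a variable or a team have different positions.
Greedy assignment achieves $M=O(1)$ for (a) and $M=O(m)$ for (b).
Let $a$ be the larger of $6b_0$ and the size of a team.
The network has the following weighted links.
\begin{itemize}
\item Variable $i$ has a \emph{line} $u_{i,0}\to u_{i,1}\to\dots\to u_{i,M}$. Its $p$th link enters $u_{i,p}$ and has base weight $a$.
\item If $i$ belongs to a clause of size $k$ at position $P$, we call $u_{i,P}$ a \emph{node of the clause}. The two line links at this node receive an additional weight $2/k$.
\item Each team has two \emph{hubs} $s$ and $t$. Number its $r$ clauses by increasing position. Every node $u$ of the $j$th clause has a link $s\to u$ of weight $r+1-j$ and a link $u\to t$ of weight $j$.
\item There are \emph{strong} links from $S$ to all nodes $u_{i,0}$, and from all nodes $u_{i,M}$ to $D$. For (a), there are also strong links from $S$ to all hubs $s$, and from all hubs $t$ to $D$. For (b), we take $s=S$ and $t=D$.
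\end{itemize}
The weight of the strong links is chosen below.
The network is acyclic, and in case (a) each relay has at most four neighbors.
In case (b), deleting $S$ and $D$ leaves disjoint paths, so the treewidth is at most three.
Drawing these paths on a horizontal line, with $S$ above and $D$ below, shows planarity.

Let $\mu(\Omega,T)$ be the maximum weight of a matching among the links from $\Omega\cap T$ to $V\setminus(\Omega\cup T)$.
Call a cut \emph{proper} if no strong link crosses it, and put $R_0=\nu a/2+m$.

\subsection{Bounds on the Cut Values}

\begin{lem}\label{lem:yes}
If $\Gamma$ is 3-colorable, some schedule has $\E\mu(\Omega,T)\ge R_0$ for every proper cut $\Omega$.
\end{lem}

\begin{proof}
Draw the random assignment described above.
Let the hubs $s$ transmit and the hubs $t$ receive.
Let the modes alternate along each line, with $u_{i,0}$ transmitting exactly when variable $i$ equals $1$.
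Each line link then goes from a transmitter to a receiver with probability $1/2$.

Call a clause node \emph{early} if it and its predecessor on the line are both outside $\Omega$, and \emph{late} if it and its successor are both in $\Omega$.
Otherwise one of its two line links crosses $\Omega$, and we call it \emph{adjacent}.
We build a matching from all crossing line links that go from a transmitter to a receiver.
For each team we add the heaviest link from $s$ to an early receiving node, and the heaviest link from a late transmitting node to $t$, whenever these exist.
These links are disjoint.

Every line has a crossing link.
So the expected weight of the chosen line links is at least $\nu a/2$, plus $1/k$ for each adjacent node of a clause of size $k$.
The weight of the link chosen at $s$ is at least the number of clauses in the team that have an early receiving node.
Likewise, the weight at $t$ is at least the number that have a late transmitting node.
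By \eqref{eq:balanced}, these contribute on average at least $1/k$ for each early or late node.
Every clause thus contributes at least $1$.
\end{proof}

For $1\le p\le M$, let $\Omega_p$ be the proper cut consisting of $S$, the hubs $s$ and the nodes $u_{i,j}$ with $j<p$.
Put $\lambda_1=\lambda_M=1$, and $\lambda_p=2$ for all other $p$.

\begin{lem}\label{lem:no}
If every assignment violates at least $m_0$ clauses, then every state $T$ satisfies
\[
\sum_{p=1}^M\lambda_p\,\mu(\Omega_p,T)\le2(M-1)R_0-2m_0 .
\]
\end{lem}

\begin{proof}
Let $\chi_{i,p}=1$ if the $p$th link of line $i$ goes from a transmitter to a receiver, and $\chi_{i,p}=0$ otherwise.
Then $\chi_{i,p}+\chi_{i,p+1}\le1$.
Call line $i$ \emph{regular} if equality holds for all $1\le p<M$.
On a regular line, the modes of the interior nodes alternate.
Assign to variable $i$ the mode of $u_{i,1}$.
Let $n'$ be the number of irregular lines, and let $m'\le b_0n'$ be the number of clauses that meet one of them.

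Consider a maximum matching for $\Omega_p$.
Suppose it contains a link $s\to u_{i,p}$ with $\chi_{i,p}=1$.
We may replace this by the line link entering $u_{i,p}$, which is at least as heavy and whose tail has no other outgoing link.
Similarly, we may assume that it contains no link $u_{i,p-1}\to t$ with $\chi_{i,p}=1$.
We now bound the line links and the hub links separately.

Since $\sum_p\lambda_p\chi_{i,p}=\sum_{p<M}(\chi_{i,p}+\chi_{i,p+1})$, the base weights contribute at most $a(\nu(M-1)-n')$ to the weighted sum.
The additional weights contribute at most $4m$.

Consider a team of $r$ clauses, of which $j$ have position less than $p$.
In $\Omega_p$, the link matched at $s$ weighs at most $r-j$, and the link matched at $t$ weighs at most $j$.
This bounds the contribution of all hubs by $2(M-1)m$.
Now take a clause at position $P$ whose lines are all regular.
\begin{itemize}
\item For $p=P$, each receiving node of the clause has $\chi_{i,P}=1$. So $s$ is not matched to this clause, and its bound drops by one.
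\item For $p=P+1$, each transmitting node has $\chi_{i,P+1}=1$, and the bound for $t$ drops by one.
\item If the clause is violated, its nodes all transmit or all receive. The bound for $s$ at $p=P-1$, or the bound for $t$ at $p=P+2$, then drops by one.
\end{itemize}
Positions within a team differ by at least three.
These savings therefore concern distinct pairs of a hub and a cut, and each such cut has $\lambda_p=2$.
The weighted sum is thus at most
\begin{align*}
&a\big(\nu(M-1)-n'\big)+4m+2(M-1)m-4(m-m')-2(m_0-m')\\
&\qquad=2(M-1)R_0-2m_0-an'+6m'.
\end{align*}
Finally, $an'\ge6b_0n'\ge6m'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}

Put $\gamma=m_0/((M-1)R_0)$.
This is bounded below by a positive constant in case (a), and by $1/\poly(n)$ in case (b).
Give the strong links weight $\lceil4R_0/\gamma\rceil$, and let $C_\mu=\max_q\min_\Omega\E_q\,\mu(\Omega,T)$.

In the negative case, Lemma \ref{lem:no} gives $C_\mu\le(1-\gamma)R_0$.
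If $\Gamma$ is 3-colorable, use each of the states $\{S\}$ and $V\setminus\{D\}$ for a fraction $\gamma/4$ of the time, and the schedule of Lemma \ref{lem:yes} for the rest.
An improper cut then receives at least $R_0$ from a strong link, so $C_\mu\ge(1-\gamma/2)R_0$.

It remains to choose the gains.
Split every node into a transmitting copy and a receiving copy.
The links then form a forest, in which each component is a single link or a star with some pendant line links.
Hence the determinant of any square submatrix of gains has at most one nonzero term.
By the Cauchy--Binet formula, $\det(I+HH\tr)$ is the sum, over all matchings in $H$, of the product of their squared gains.
Give a link of weight $w$ the gain $2^{\sigma w}$, where $\sigma$ is a multiple of three.
Then
\[
\sigma\mu(\Omega,T)\le\frac{g(\Omega,T)}{\ln2}\le\sigma\mu(\Omega,T)+\frac{|E|}2 ,
\]
and the same inequalities relate $C_\mu$ and $C$.
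If $\sigma$ is a sufficiently large polynomial in $n$, an estimate of $C$ with error at most $\gamma C/8+n^c$ distinguishes the two cases.
All gains have polynomially many bits, which completes the reduction.
\hfill$\square$

\section{Conclusions}\label{sec:conc}

We showed that nearly optimal half-duplex schedules with few states can be computed in polynomial time in every network that excludes a fixed minor, whatever its degrees and gains.
Unless $\mathrm P=\mathrm{NP}$, there is no such scheme for general networks.
Under the same assumption, planar networks of treewidth three admit neither a constant-gap algorithm nor a scheme whose running time is polynomial in $1/\ep$.

Some quantitative questions remain.
The constant $c$ in Theorem \ref{thm:main}(a) is far too large for practical use, and we do not know whether $\ell^{\,c}$ can be replaced by a factor that is independent of the gains.
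For general networks, we have only located the best polynomial-time approximation ratio between $1/2$ and $1-\ep_0$.

\begin{thebibliography}{99}

\bibitem{ADT} A.~S. Avestimehr, S.~N. Diggavi and D.~N.~C. Tse, ``Wireless network information flow: a deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.

\bibitem{CTKS} M. Cardone, D. Tuninetti, R. Knopp and U. Salim, ``Gaussian half-duplex relay networks: improved constant gap and connections with the assignment problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1304.5790.

\bibitem{PE} F. Parvaresh and R. Etkin, ``Efficient capacity computation and power optimization for relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{EPSA} R. Etkin, F. Parvaresh, I. Shomorony and A.~S. Avestimehr, ``On min-cut algorithms for half-duplex relay networks,'' arXiv:1305.2548, 2013.

\bibitem{CTK} M. Cardone, D. Tuninetti and R. Knopp, ``On the optimality of simple schedules for networks with multiple half-duplex relays,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016; arXiv:1412.1993. See also arXiv:1410.7174.

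\bibitem{BFO} S. Brahma, C. Fragouli and A. \"Ozg\"ur, ``On the complexity of scheduling in half-duplex diamond networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.

\bibitem{ECFT} Y.~H. Ezzeldin, M. Cardone, C. Fragouli and D. Tuninetti, ``Efficiently finding simple schedules in Gaussian half-duplex relay line networks,'' arXiv:1701.04426, 2017.

\bibitem{JCM} S. Jain, M. Cardone and S. Mohajer, ``When an energy-efficient scheduling is optimal for half-duplex relay networks?'' arXiv:2105.03064, 2021.

\bibitem{ECFC} Y.~H. Ezzeldin, M. Cardone, C. Fragouli and G. Caire, ``Polynomial-time capacity calculation and scheduling for half-duplex 1-2-1 networks,'' arXiv:1901.02933, 2019.

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{Baker} B.~S. Baker, ``Approximation algorithms for NP-complete problems on planar graphs,'' \emph{J. ACM}, vol.~41, 1994.

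\bibitem{DS} Z. Dvo\v r\'ak and J.-S. Sereni, ``On fractional fragility rates of graph classes,'' arXiv:1907.12634, 2019.

\bibitem{Cohen} M.~B. Cohen, Y.~T. Lee, C. Musco, C. Musco, R. Peng and A. Sidford, ``Uniform sampling for matrix approximation,'' in \emph{Proc. ITCS}, 2015; arXiv:1408.5099.

\bibitem{FV} V. Feldman and J. Vondr\'ak, ``Optimal bounds on approximation of submodular and XOS functions by juntas,'' \emph{SIAM J. Comput.}, vol.~45, 2016.

\bibitem{Vor} N.~N. Vorob'ev, ``Consistent families of measures and their extensions,'' \emph{Theory Probab. Appl.}, vol.~7, 1962.

\bibitem{Bod} H.~L. Bodlaender, ``A linear-time algorithm for finding tree-decompositions of small treewidth,'' \emph{SIAM J. Comput.}, vol.~25, 1996.

\bibitem{DeVos} M. DeVos, G. Ding, B. Oporowski, D.~P. Sanders, B. Reed, P. Seymour and D. Vertigan, ``Excluding any graph as a minor allows a low tree-width 2-coloring,'' \emph{J. Combin. Theory Ser. B}, vol.~91, 2004.

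\bibitem{DHK} E.~D. Demaine, M. Hajiaghayi and K. Kawarabayashi, ``Algorithmic graph minor theory: decomposition, approximation, and coloring,'' in \emph{Proc. FOCS}, 2005.

\bibitem{BF} N. Buchbinder and M. Feldman, ``Deterministic algorithms for submodular maximization problems,'' \emph{ACM Trans. Algorithms}, vol.~14, 2018.

\bibitem{Pet} E. Petrank, ``The hardness of approximation: gap location,'' \emph{Computational Complexity}, vol.~4, 1994.

\bibitem{BOT} A. Bogdanov, K. Obata and L. Trevisan, ``A lower bound for testing 3-colorability in bounded-degree graphs,'' in \emph{Proc. FOCS}, 2002.

\end{thebibliography}

\end{document}
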